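# Critical functions and minimizing solutions: a proof by the second variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Collion's theorem on minimizing solutions of $\Delta_g u+hu=fu^{(n+2)/(n-2)}$ at Aubin's threshold, on a compact manifold of dimension $n\ge4$. The function $f$ may change sign and may have degenerate maxima. One application of the second variation shows that a concentrating minimizer $u$ is within $O(\|u\|_2)$ of a bubble in the critical Lebesgue norm. This replaces the pointwise blow-up analysis of the earlier proofs.

## 1. Introduction

The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class. The prescribed curvature problem replaces the constant by a function. Both lead to the search for positive solutions of an equation
$$(E_{h,f,g}):\qquad \Delta_g u+hu=fu^{p-1},\qquad p=\frac{2n}{n-2}.$$
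Here $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge 3$, and $\Delta_g=-\operatorname{div}_g\nabla$. We write $S_g$ for the scalar curvature.

The associated variational problem, on the Sobolev space $H_1^2(M)$, is
$$I_h(w)=\int_M\big(|\nabla w|_g^2+hw^2\big)\,dv_g,\qquad \lambda_{h,f,g}=\inf\Big\{I_h(w):\int_M f|w|^p\,dv_g=1\Big\}.$$
A *minimizing solution* is a smooth positive function attaining this infimum. It satisfies $\Delta_gu+hu=\lambda_{h,f,g}fu^{p-1}$. When $\Delta_g+h$ is coercive, $\lambda_{h,f,g}$ is positive, and a multiple of $u$ solves $(E_{h,f,g})$.

Let $K=K(n,2)$ be the best constant in the Euclidean Sobolev inequality
$$\|w\|_{L^p(\mathbb R^n)}^2\le K^2\int_{\mathbb R^n}|\nabla w|^2dx. \tag{1}$$
By Aubin [2] and Talenti [19], equality holds for the *bubbles*
$$U_\mu(x)=\Big(\frac{\mu}{\mu^2+|x|^2}\Big)^{\frac{n-2}2},\qquad \mu>0 .$$
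This constant sets the threshold in the classical existence theorem.

**Theorem (Aubin [1]; see also [12]).** *Let $h$ and $f$ be smooth, with $\Delta_g+h$ coercive and $\max f>0$. Then*
$$\lambda_{h,f,g}\le K^{-2}(\max f)^{-\frac{n-2}n}, \tag{2}$$
*and a minimizing solution exists when the inequality is strict.*

The case of equality is described with the following notions, introduced by Hebey and Vaugon [13] for constant $f$ and by Collion [5, 6] in general.

**Definition 1.** A continuous function $h$ is *subcritical* for $f$ and $g$ if (2) is strict, and *weakly critical* if (2) is an equality. It is *critical* if it is weakly critical and every continuous $k\le h$, $k\ne h$, with $\Delta_g+k$ coercive, is subcritical.

## 2. Statement of the result

**Hypothesis (H).** The dimension is $n\ge4$, the functions $h$ and $f$ are smooth, $\Delta_g+h$ is coercive, and $\max f>0$.

**Theorem 1 (Collion).** *Assume (H). Let $h$ be weakly critical for $f$ and $g$, and suppose that*
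$$\frac{4(n-1)}{n-2}\,h(P)>S_g(P)-\frac{n-4}{2}\,\frac{\Delta_gf(P)}{f(P)} \tag{3}$$
*at every point $P$ where $f$ attains its maximum. If $h$ is a uniform limit of subcritical functions $h_t$, then $(E_{h,f,g})$ has a minimizing solution, and $h$ is critical.*

In particular, every critical function satisfying (H) and (3) has a minimizing solution, since subtracting a small positive constant makes it subcritical. This is Theorem 1 of [6] and of [5, Chapter 9]. There it is also assumed that $h_t\le h$ and that $h_t\to h$ in $C^{0,\alpha}$. We need neither assumption.

For constant $f$ the theorem is due to Hebey and Vaugon [13], building on Djadli and Druet [7]. The two proofs of the general case known to us are Collion's. Both use Moser iteration, the classification of positive solutions on $\mathbb R^n$, and pointwise estimates obtained with Green's functions. The proof in [5, Chapter 3] assumes that the maxima of $f$ are nondegenerate. The proof in [5, Chapter 9] and [6] removes this assumption by quoting the two-sided estimates of the $C^0$-theory [9]. A later blow-up analysis with nonconstant $f$ is given by Mesmar and Robert [17].

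Related problems have also been treated by expanding the energy around a nearest bubble, as in Li and Ricciardi [16] or Frank, König and Kovařík [10]. That method needs a compactness theorem to find the bubble, and the nondegeneracy of the linearized operator [3, 18] to control the remainder.

The proof below needs none of these ingredients. Besides (1) and Aubin's theorem, it uses the Sobolev, Poincaré and Rellich theorems, linear elliptic theory, and Trudinger's theorem [20] that a nonnegative weak solution is smooth, and positive unless it vanishes identically.

Several ideas are borrowed. Balanced test functions go back to Hersch [14]. Frank and Lieb [11] inserted them in the second variation to identify the extremals of (1). The work closest in method is that of Case and Mengesha [4], who use the same argument on submanifolds to prove the sharp $L^2$ Michael–Simon inequality. Our observation is that the argument can be localized and used with a map that is only approximately conformal, and that it then gives a quantitative description of a concentrating minimizer. The $L^1$ bound in Proposition 3, and the final comparison with (1) at the order $\|u\|_2^2$, follow the scheme of [7] and [5].

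## 3. The three main tools

We use the classical ground state identity. For any metric, any smooth $W>0$ and any smooth compactly supported $\zeta$, integration by parts gives
$$\int|\nabla(W\zeta)|^2=\int W^2|\nabla\zeta|^2+\int\zeta^2\,W\Delta W. \tag{4}$$

### 3.1. The second variation

**Lemma 1.** *Let $u$ be a minimizing solution and $\lambda=\lambda_{h,f,g}$. Let $d\nu=fu^p\,dv_g$, a signed measure of total mass $1$. For every $\zeta\in C^\infty(M)$,*
$$I_h(\zeta u)=\lambda\int\zeta^2d\nu+\int u^2|\nabla\zeta|_g^2\,dv_g, \tag{5}$$
$$\frac{4\lambda}{n-2}\Big[\int\zeta^2d\nu-\Big(\int\zeta\,d\nu\Big)^2\Big]\le\int u^2|\nabla\zeta|_g^2\,dv_g. \tag{6}$$

*Proof.* Identity (5) is (4) with $W=u$. Neither side of (6) changes when a constant is added to $\zeta$, so assume $\int\zeta\,d\nu=0$. For small $s$, minimality gives
$$I_h\big((1+s\zeta)u\big)\ge\lambda\Big(\int(1+s\zeta)^pd\nu\Big)^{2/p}=\lambda+(p-1)\lambda s^2\int\zeta^2d\nu+O(s^3).$$
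By (5), the left side equals $\lambda+s^2\big(\lambda\int\zeta^2d\nu+\int u^2|\nabla\zeta|_g^2dv_g\big)$. Compare the coefficients of $s^2$, and note that $p-2=\frac4{n-2}$. ∎

### 3.2. The centre of mass

For $\mu>0$ and $x\in\mathbb R^n$, with $r=|x|$, set
$$\omega=(\omega_0,\dots,\omega_n)=\Big(\frac{\mu^2-r^2}{\mu^2+r^2},\ \frac{2\mu x}{\mu^2+r^2}\Big).$$
This is an inverse stereographic projection, so
$$\sum_j\omega_j^2=1,\qquad \sum_j\partial_k\omega_j\,\partial_l\omega_j=\frac{4\mu^2}{(\mu^2+r^2)^2}\,\delta_{kl}. \tag{7}$$
We find Hersch's balancing by minimizing a logarithmic potential, as is done for the conformal barycentre of Douady and Earle [8].

**Lemma 2.** *Let $3\delta$ be smaller than the injectivity radius. Let $m\neq0$ be a measure with continuous nonnegative density, compactly supported in $B(x_0,\delta)$. There exist $\mu>0$ and $a\in M$, with $d_g(a,x_0)\le2\delta$, such that $\int\omega\,dm=0$ when $x$ denotes normal coordinates centred at $a$.*

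*Proof.* On $M\times(0,\infty)$ consider the continuous function
$$F(a,\mu)=\int\log\Big(\mu+\frac{d_g(a,y)^2}{\mu}\Big)\,dm(y).$$
The integrand is at least $\log\mu$, and also at least $\log d_g(a,y)^2-\log\mu$. Since $m$ has bounded density, $\int\log d_g(a,y)^2dm(y)$ is bounded below uniformly in $a$. So $F\to+\infty$, uniformly in $a$, as $\mu\to0$ or $\mu\to\infty$. Hence $F$ has a minimum point $(a,\mu)$.

If $d_g(a,x_0)>2\delta$, every point of the support of $m$ is closer to $x_0$ than to $a$, and $F(x_0,\mu)<F(a,\mu)$. Therefore $d_g(a,x_0)\le2\delta$. The support then lies in $B(a,3\delta)$, so $F$ is smooth near $(a,\mu)$. As $\nabla_a\,d_g(a,y)^2=-2\exp_a^{-1}y$, we get
$$0=\mu\,\partial_\mu F=\int\omega_0\,dm,\qquad 0=-\mu\nabla_aF=\int(\omega_1,\dots,\omega_n)\,dm.\qquad∎$$

### 3.3. Division by the bubble

The subscript $e$ refers to the Euclidean metric. The bubble $U=U_\mu$ satisfies $\Delta_eU=VU$, where
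$$V=n(n-2)U^{p-2}=\frac{n(n-2)\mu^2}{(\mu^2+r^2)^2}.$$
Both $r^2V$ and $r|\partial_rU|/U$ are bounded by constants depending only on $n$. For $\varphi\in C_c^\infty(\mathbb R^n)$, identity (4) gives
$$D(\varphi):=\int\big(|\nabla\varphi|_e^2-V\varphi^2\big)dx=\int U^2\,|\nabla(\varphi/U)|_e^2\,dx .$$

Suppose now that $\mathrm{Ric}_g(x_0)=0$, that $\delta$ is small, and that $d_g(a,x_0)\le2\delta$. Normal coordinates at $a$ identify $B(a,3\delta)$ with the Euclidean ball $B=B(0,3\delta)$. Write $dv_g=\theta\,dx$. The Taylor expansion of the smooth function $\theta$ is $1-\frac16\mathrm{Ric}_{ij}(a)x^ix^j+O(r^3)$, and $|\mathrm{Ric}(a)|\le C\delta$. Thus, on $B$,
$$|g^{ij}-\delta^{ij}|\le Cr^2,\qquad |\theta-1|+r|\partial_r\theta|\le C\delta r^2 . \tag{8}$$
Here and in the next lemma, $C$ depends only on $(M,g)$.

**Lemma 3.** *Let $\varphi\in C_c^\infty(B)$ be nonnegative. There is $c\ge0$ such that*
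$$\|\varphi-cU\|_{L^p(\mathbb R^n)}^2\le C\,D(\varphi). \tag{9}$$
*Moreover,*
$$\Big|\int|\nabla\varphi|_g^2\,dv_g-\int|\nabla\varphi|_e^2\,dx\Big|\le C\delta\Big(D(\varphi)+\int\varphi^2dx\Big). \tag{10}$$

*Proof.* Let $v=\varphi/U$. By (7), $\omega$ identifies $(\mathbb R^n,4U^{p-2}dx^2)$ with the unit sphere minus a point, and $v$ becomes a smooth function on the sphere. The volume element is $2^nU^pdx$, and the Dirichlet integral of $v$ is $2^{n-2}D(\varphi)$. So (9) is the Sobolev–Poincaré inequality $\|v-c\|_{L^p(\mathbb S^n)}\le C\|\nabla v\|_{L^2(\mathbb S^n)}$, where $c$ is the mean of $v$.

Since $U$ is radial, $\Delta_gU=VU-\partial_rU\,\partial_r\theta/\theta$. Identity (4) for the metric $g$ therefore reads
$$\int|\nabla\varphi|_g^2\,dv_g=\int U^2\,\theta g^{ij}\partial_iv\,\partial_jv\,dx+\int\Big(\theta V-\frac{\partial_rU}{U}\,\partial_r\theta\Big)\varphi^2dx .$$
By (8), the first integral on the right differs from $D(\varphi)$ by at most $C\delta^2D(\varphi)$. The parenthesis in the second differs from $V$ by at most $C\delta\,(r^2V+r|\partial_rU|/U)\le C\delta$. This proves (10). ∎

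### 3.4. Principle of the proof

We must exclude that the minimizers $u_t$ associated with $h_t$ tend weakly to $0$. If they do, (6) forces them to concentrate at one point. Let $\varphi$ be $u_t$ cut off near that point. Testing (6) with the components of $\omega$ produces the potential $V$ with exactly the right constant, and gives $D(\varphi)=O(\|u_t\|_2^2)$. By Lemma 3, this bound controls both the distance to a bubble and the error made in replacing $g$ by the Euclidean metric. Inequality (1) and a Taylor expansion of $f$ then contradict (3).

## 4. Proof of Theorem 1

### 4.1. Setup

After multiplying $f$ by a positive constant, we assume $\max f=1$. We index the $h_t$ by integers $t\to\infty$ and pass to subsequences freely. Subcriticality is witnessed by a single test function, so it survives small uniform perturbations. We may therefore take the $h_t$ smooth.

Write $I_t=I_{h_t}$ and $\lambda_t=\lambda_{h_t,f,g}<K^{-2}$. For large $t$, coercivity and the Sobolev embedding give
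$$\|w\|_{H_1^2}^2+\|w\|_p^2\le C\,I_t(w)\qquad\text{for all }w\in H_1^2(M). \tag{11}$$
Aubin's theorem provides minimizing solutions $u_t$:
$$\Delta_gu_t+h_tu_t=\lambda_tfu_t^{p-1},\qquad \int fu_t^p\,dv_g=1. \tag{12}$$
Since $I_t(u_t)=\lambda_t$ and $\|u_t\|_p\ge1$, inequality (11) shows that $(u_t)$ is bounded in $H_1^2$ and that $\lambda_t\ge1/C$. We may assume that $\lambda_t\to\lambda\in(0,K^{-2}]$, and that $u_t\to u\ge0$ weakly in $H_1^2$, strongly in $L^2$, and almost everywhere. Then $\Delta_gu+hu=\lambda fu^{p-1}$ weakly.

Suppose first that $u\not\equiv0$, and let $N=\int fu^pdv_g$. We have $\lambda N=I_h(u)>0$, and $I_h(u)\le\lambda$ by lower semicontinuity. So $0<N\le1$. As $h$ is weakly critical,
$$K^{-2}N^{2/p}\le I_h(u)=\lambda N\le K^{-2}N .$$
Hence $N=1$ and $\lambda=K^{-2}$. By [20], $u$ is smooth and positive, so it is a minimizing solution. If $k\le h$ is continuous and $k\neq h$, then $I_k(u)<I_h(u)=K^{-2}$. Thus $h$ is critical, and the theorem holds.

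It remains to reach a contradiction when $u\equiv0$. We assume from now on that
$$\varepsilon_t:=\|u_t\|_{L^2(M)}\longrightarrow0 .$$

### 4.2. Concentration phenomena

Let $d\nu_t=fu_t^p\,dv_g$.

**Proposition 1 (the concentration point).** *Along a subsequence, $\nu_t$ converges weakly to the Dirac mass at a point $x_0$ with $f(x_0)>0$. For every smooth $\zeta$ vanishing near $x_0$,*
$$\|\zeta u_t\|_p=O(\varepsilon_t).$$

*Proof.* The $\nu_t$ have bounded total variation, so a subsequence converges weakly to a signed measure $\nu$ of mass $1$. For fixed smooth $\zeta$, (5) and (11) give
$$C^{-1}\|\zeta u_t\|_p^2\le\lambda_t\int\zeta^2d\nu_t+O(\varepsilon_t^2). \tag{13}$$
Thus $\int\zeta^2d\nu\ge0$ for every $\zeta$, and $\nu$ is a probability measure. Passing to the limit in (6) shows that every smooth function has zero variance for $\nu$. So the support of $\nu$ is a single point $x_0$.

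Now (13) shows that $u_t\to0$ in $L^p_{\rm loc}(M\setminus\{x_0\})$. It follows that $1=f(x_0)\|u_t\|_p^p+o(1)$, so $f(x_0)>0$. If $\zeta$ vanishes near $x_0$, Hölder's inequality gives
$$\Big|\int\zeta^2d\nu_t\Big|\le\|f\|_\infty\,\|u_t\|_{L^p(\operatorname{supp}\zeta)}^{p-2}\,\|\zeta u_t\|_p^2=o(1)\,\|\zeta u_t\|_p^2 .$$
This term is absorbed by the left side of (13). ∎

**Choice of the metric.** We make the usual conformal normalization at $x_0$ (see [15]). Choose $\sigma\in C^\infty(M)$ such that, at $x_0$,
$$\sigma=0,\qquad d\sigma=0,\qquad\nabla^2\sigma=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{S_g}{2(n-1)}\,g\Big).$$
At that point, the Ricci tensor of $g'=e^{2\sigma}g$ is $\mathrm{Ric}_g-(n-2)\nabla^2\sigma-(\operatorname{tr}\nabla^2\sigma)g=0$.

Put $\rho=e^{(n-2)\sigma/2}$ and $h'=\rho^{1-p}(\Delta_g\rho+h\rho)$, and define $h_t'$ in the same way. By (4), the map $w\mapsto w/\rho$ carries the variational problems for $(h_t,f,g)$ to those for $(h_t',f,g')$. It leaves $\lambda_t$ and $\nu_t$ unchanged, and changes norms by bounded factors. The quantities $h-\frac{n-2}{4(n-1)}S_g$ and $\Delta_gf$ keep their values at $x_0$.

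We may therefore assume that $\mathrm{Ric}_g(x_0)=0$. To contradict (3), it is then enough to prove
$$f(x_0)=1\qquad\text{and}\qquad h(x_0)\le-\frac{(n-2)(n-4)}{8(n-1)}\,\Delta_gf(x_0). \tag{14}$$

**Localization.** Fix a small $\delta>0$ with $f>0$ on $B(x_0,\delta)$. *Constants denoted by $C$ are independent of $t$ and $\delta$. The symbols $O$ and $o$ refer to $t\to\infty$ with $\delta$ fixed, and inequalities are asserted for large $t$.*

Take $\eta\in C_c^\infty(B(x_0,\delta))$ with $0\le\eta\le1$ and $\eta=1$ near $x_0$. Set
$$\varphi_t=\eta u_t,\qquad R_t=\int u_t^2|\nabla\eta|_g^2\,dv_g=O(\varepsilon_t^2).$$
By Proposition 1, the integral of $u_t^p$ over $\{\eta\ne1\}$ is $O(\varepsilon_t^p)=o(\varepsilon_t^2)$. With (5), this gives
$$\int f\varphi_t^p\,dv_g=1+o(\varepsilon_t^2),\qquad I_t(\varphi_t)=\lambda_t+R_t+o(\varepsilon_t^2). \tag{15}$$

Let $(a_t,\mu_t)$ be given by Lemma 2 for the measure $\eta\,\nu_t$. We work in normal coordinates at $a_t$, and use the notation $\omega,V,D,\theta,B$ of Section 3 with $\mu=\mu_t$. Write $U_t=U_{\mu_t}$. Note that $\varphi_t\in C_c^\infty(B)$.

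**Proposition 2 (distance to a bubble).** *We have $\mu_t=O(\varepsilon_t)$, $a_t\to x_0$, and*
$$D(\varphi_t)\le C(\varepsilon_t^2+R_t). \tag{16}$$
*There are numbers $c_t$, bounded between two positive constants, such that*
$$\varphi_t=c_tU_t+w_t,\qquad\|w_t\|_{L^p(\mathbb R^n)}=O(\varepsilon_t). \tag{17}$$

*Proof.* The $n+1$ functions $\eta\omega_j$ are smooth on $M$ and have mean zero for $\nu_t$. Since $\sum\omega_j^2=1$,
$$\sum_j|\nabla(\eta\omega_j)|_g^2=|\nabla\eta|_g^2+\eta^2\sum_j|\nabla\omega_j|_g^2 .$$
Apply (6) to each $\eta\omega_j$ and add. Using also (5), we obtain
$$I_t(\varphi_t)-R_t=\lambda_t\int\eta^2d\nu_t\le\frac{n-2}4\Big(R_t+\int\varphi_t^2\sum_j|\nabla\omega_j|_g^2\,dv_g\Big).$$
By (7) and (8),
$$\frac{n-2}4\,\theta\sum_j|\nabla\omega_j|_g^2=V\,\frac\theta n\sum_ig^{ii}\le V(1+Cr^2)\le V+C .$$
Therefore
$$\int|\nabla\varphi_t|_g^2\,dv_g\le\int V\varphi_t^2\,dx+C(\varepsilon_t^2+R_t). \tag{18}$$

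Together with (10), this yields $D(\varphi_t)\le C\delta D(\varphi_t)+C(\varepsilon_t^2+R_t)$, which is (16) once $\delta$ is small. Then (9) gives (17). The norm $\|U_t\|_p$ does not depend on $t$, while $\|\varphi_t\|_p$ is bounded, and bounded away from $0$ by (15). This gives the bounds on $c_t$.

By (15), the left side of (18) tends to $\lambda>0$. Since $V\le n(n-2)\mu_t^{-2}$, it follows that $\mu_t=O(\varepsilon_t)$.

Finally, suppose that a subsequence of $(a_t)$ stays away from $x_0$. As $\mu_t\to0$, we then have $\omega_0\to-1$ uniformly near $x_0$. Since $|\omega_0|\le1$, Proposition 1 gives $\int\omega_0\,\eta\,d\nu_t\to-1$. But these integrals are zero. ∎

The next step is where $n\ge4$ is needed.

**Proposition 3 ($L^2$-concentration).** *We have*
$$R_t=o(\varepsilon_t^2),\qquad\frac1{\varepsilon_t^2}\int h_t\varphi_t^2\,dv_g\to h(x_0),\qquad\frac{c_t^2}{\varepsilon_t^2}\int_BU_t^2\,dx\to1 . \tag{19}$$

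*Proof.* Since $B$ is bounded, (17) gives $\|U_t\|_{L^2(B)}=O(\varepsilon_t)$. On the other hand, because $n\ge4$,
$$\mu_t^{2-n}\int_BU_t^2\,dx=\int_B\frac{dx}{(\mu_t^2+r^2)^{n-2}}\longrightarrow\infty .$$
Hence $\mu_t^{(n-2)/2}=o(\varepsilon_t)$. The bound $U_t\le\mu_t^{(n-2)/2}r^{2-n}$ for the first integral below, and scaling for the second, now give
$$\int_BU_t\,dx+\int_{\mathbb R^n}U_t^{p-1}dx=O\big(\mu_t^{(n-2)/2}\big)=o(\varepsilon_t). \tag{20}$$
Write $u_t=\varphi_t+(1-\eta)u_t$. By (17), (20), Proposition 1 and Hölder's inequality,
$$\int_Mu_t^{p-1}dv_g=o(\varepsilon_t)+O(\varepsilon_t^{p-1})=o(\varepsilon_t).$$

By coercivity, there is a smooth $\psi$ with $\Delta_g\psi+h\psi=1$. Testing (12) against $\psi$ gives
$$\int_M\big(1+(h_t-h)\psi\big)u_t\,dv_g=\lambda_t\int_Mf\psi\,u_t^{p-1}dv_g .$$
So $\|u_t\|_1=o(\varepsilon_t)$. By (20), also $\|w_t\|_{L^1(B)}=o(\varepsilon_t)$.

Let $\zeta$ be smooth and vanish near $x_0$. The functions $\zeta u_t$ and $w_t|_B$ are $o(\varepsilon_t)$ in $L^1$ and $O(\varepsilon_t)$ in $L^p$. By interpolation they are $o(\varepsilon_t)$ in $L^2$. In particular, the probability measures $\varepsilon_t^{-2}u_t^2\,dv_g$ converge to the Dirac mass at $x_0$. This proves the first two assertions.

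Since $a_t\to x_0$ and $|\theta-1|\le Cr^2$, the same convergence gives $\varepsilon_t^{-2}\int\varphi_t^2dx\to1$. The third assertion follows because $\|w_t\|_{L^2(B)}=o(\varepsilon_t)$. ∎

### 4.3. The central argument

We estimate $\int\varphi_t^p\,dx$ from above by the Sobolev inequality, and from below by the constraint.

**The upper bound.** Apply (1), then (10) and (16), then (15) and $\lambda_t<K^{-2}$. In view of (19), we get
$$K^{-2}\Big(\int\varphi_t^p\,dx\Big)^{2/p}\le\int|\nabla\varphi_t|_g^2\,dv_g+C\delta\varepsilon_t^2\le K^{-2}-h(x_0)\varepsilon_t^2+C\delta\varepsilon_t^2 .$$
Raising this to the power $p/2=\frac n{n-2}$ gives
$$\int\varphi_t^p\,dx\le1-\frac{nK^2}{n-2}\,h(x_0)\,\varepsilon_t^2+C\delta\varepsilon_t^2. \tag{21}$$

By (15), Proposition 1 and $a_t\to x_0$, we have $f(x_0)\int\varphi_t^pdx\to1$. Since $0<f(x_0)\le1$, (21) forces
$$f(x_0)=1,\qquad\int\varphi_t^p\,dx\to1 .$$
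This is the first half of (14). It also shows that $\nabla f(a_t)\to0$ and, by (17), that $c_t\|U_1\|_p\to1$. Equality in (1) for $U_1$ reads $\|U_1\|_p^2=n(n-2)K^2\|U_1\|_p^p$. Hence
$$c_t^{p-2}\to n(n-2)K^2. \tag{22}$$

**The moments.** Put $Q_t=c_t^p\int_Br^2U_t^p\,dx$. By scaling,
$$\frac{\int_Br^2U_t^p\,dx}{\int_BU_t^2\,dx}\longrightarrow\frac{\int_0^\infty s^{n+1}(1+s^2)^{-n}ds}{\int_0^\infty s^{n-1}(1+s^2)^{2-n}ds}=\frac{n(n-4)}{4(n-1)(n-2)} .$$
For $n\ge5$ the value follows from $\int_0^\infty s^{2\alpha-1}(1+s^2)^{-\alpha-\beta}ds=\frac{\Gamma(\alpha)\Gamma(\beta)}{2\Gamma(\alpha+\beta)}$. For $n=4$ only the denominator diverges, and the limit is $0$ as stated. With (19) and (22), we obtain
$$\frac{Q_t}{\varepsilon_t^2}\longrightarrow\frac{n^2(n-4)}{4(n-1)}K^2. \tag{23}$$

Next, $|\varphi_t^p-(c_tU_t)^p|\le C\big((c_tU_t)^{p-1}|w_t|+|w_t|^p\big)$. Let $q=\frac{2n}{n+2}$ be the exponent conjugate to $p$. For $k=1,2$ we have $kq<n$, so $\|r^kU_t^{p-1}\|_{L^q(\mathbb R^n)}$ is a finite constant times $\mu_t^k$. Hölder's inequality and Proposition 2 give
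$$\int_Br^k\,|\varphi_t^p-(c_tU_t)^p|\,dx=O(\varepsilon_t^{k+1}+\varepsilon_t^p),\qquad k=1,2 .$$
As $U_t$ is radial and $p>2$, it follows that
$$\int x^i\varphi_t^p\,dx=O(\varepsilon_t^2),\qquad\int x^ix^j\varphi_t^p\,dx=\frac{\delta^{ij}}n\,Q_t+o(\varepsilon_t^2). \tag{24}$$

**The lower bound.** Taylor's formula at $a_t$, together with (8) and $f(a_t)\le1$, gives on $B$
$$f\theta\le1+\partial_if(a_t)\,x^i+\tfrac12\partial_{ij}f(a_t)\,x^ix^j+C\delta r^2 . \tag{25}$$
Multiply by $\varphi_t^p$ and integrate with respect to $dx$. The left side gives $1+o(\varepsilon_t^2)$, by (15). The linear term gives $o(\varepsilon_t^2)$, by (24) and $\nabla f(a_t)\to0$. Since $\sum_i\partial_{ii}f(a_t)=-\Delta_gf(a_t)$, we find
$$1\le\int\varphi_t^p\,dx+\Big(-\frac{\Delta_gf(a_t)}{2n}+C\delta\Big)Q_t+o(\varepsilon_t^2).$$

Insert (21), subtract $1$, divide by $K^2\varepsilon_t^2$, and let $t\to\infty$. By (23),
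$$0\le-\frac n{n-2}\,h(x_0)-\frac{n(n-4)}{8(n-1)}\,\Delta_gf(x_0)+C\delta .$$
Letting $\delta\to0$ gives the second half of (14), which contradicts (3). So $u\not\equiv0$, and Theorem 1 is proved. ∎

## 5. Ending remarks

**Degenerate maxima.** The linear term in (25) is the obstacle that led to the nondegeneracy assumption in [5, Chapter 3] and to the use of the $C^0$-theory in [6]. Knowing only that $w_t\to0$ would not control it at the order $\varepsilon_t^2$. The rate in (17) makes the first moment in (24) $O(\varepsilon_t^2)$, and then $\nabla f(a_t)\to0$ is enough.

**Speed of convergence.** Keeping $f(a_t)$ in (25), instead of bounding it by $1$, gives $1-f(a_t)=O(\varepsilon_t^2)$. This does not use (3). For $n\ge5$, (19) shows that $\varepsilon_t$ and $\mu_t$ are comparable. If the maximum at $x_0$ is nondegenerate, we obtain $d_g(a_t,x_0)=O(\mu_t)$. This is the counterpart, for the centre of mass, of Collion's "second fundamental estimate", which concerns the maximum point of $u_t$.

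**Scope of the method.** Inequality (6) uses the minimality of $u_t$. The argument therefore does not replace the blow-up theory of [9] for general solutions, and it gives no pointwise information.
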